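# A short proof of the physical measure theorem for Cherry flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Cherry flow whose saddle has positive divergence has a physical measure, supported on the quasi-minimal set, whose basin has full area. Palmisano proved this under a condition on the rotation number or on the eigenvalues, using scaling estimates for circle maps with a flat interval. Yang proved it in general, using Liao's shadowing theory. We give an elementary proof of the general case, in which the hard step becomes one application of Fatou's lemma.

## 1. Introduction

Let $X$ be a $C^1$ vector field on $\mathbb T^2=\mathbb R^2/\mathbb Z^2$, with flow $\phi_t$ and zero set $Z$. Put
$$m_t(z)=\frac1t\int_0^t\delta_{\phi_s(z)}\,ds .$$
The *basin* of an invariant probability measure $\nu$ is the set of $z$ such that $m_t(z)\to\nu$ weakly as $t\to+\infty$. The measure is *physical* if its basin has positive area. A *regular measure* is an invariant probability measure $m$ with $m(Z)=0$.

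We consider only flows without closed orbits; zeros do not count as closed orbits. We call a point $z\notin Z$ *recurrent* if it belongs to its own $\omega$-limit set or to its own $\alpha$-limit set. The closure of its orbit is then a *quasi-minimal set*.

**Theorem.** *Let $X$ be a $C^1$ vector field on $\mathbb T^2$ without closed orbits, such that $\operatorname{div}X>0$ at every zero. Then there is exactly one regular measure $\nu$. It is ergodic, its support is the only quasi-minimal set, and its basin has full Lebesgue measure.*

A *Cherry flow* is a flow on $\mathbb T^2$ without closed orbits and with exactly two zeros, a hyperbolic source and a hyperbolic saddle. Let $\lambda_1>0>\lambda_2$ be the eigenvalues at the saddle. The divergence is positive at the source and equals $\lambda_1+\lambda_2$ at the saddle. Also, any ergodic measure other than the two Dirac masses is regular. So the Theorem contains the following statement.

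**Corollary.** *A Cherry flow with $\lambda_1>-\lambda_2$ has exactly one ergodic probability measure $\nu$ besides the Dirac masses at its zeros. Its support is the quasi-minimal set. It is the physical measure of the flow, and its basin has full Lebesgue measure. No condition on the rotation number is needed.*

### Previous results

Saghin and Vargas [SV] proved that $\nu$ exists, by an area argument that they credit to Yang. They proved the Corollary for $C^\infty$ flows with $\lambda_1>-2\lambda_2$ and rotation number of bounded type, and conjectured the general case.

Palmisano [P1] proved it for $C^\infty$ flows in two cases:

- $\lambda_1>-\lambda_2$, with rotation number of bounded type;
- $\lambda_1\ge-3\lambda_2$, with any rotation number.

Her proofs rest on the scaling estimates of [GJSTV] and [P2], and on the theorem of [GJSTV] that the preimages of the flat interval have full measure.

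The best previous result is due to Yang [Y, Theorem B], who proved the Corollary for all $C^1$ Cherry flows with $\lambda_1>-\lambda_2$. His is also the simplest previous proof that I know. It combines a short area argument with the identity $\int\operatorname{div}X\,d\nu=0$, and the difficulty lies in this identity. Yang identifies the integral with a Lyapunov exponent by Oseledets' theorem. He then uses the subadditive ergodic theorem to construct a $C^1$ Pesin block for the scaled linear Poincaré flow. Finally he applies Liao's shadowing lemma for flows with singularities, with a uniform bound on the size of stable manifolds [Y, §§2–3].

### What is new

We keep Yang's area argument and his way of concluding from it (Section 2). The contribution is a direct proof that $\int\operatorname{div}X\,dm\ge0$ for every regular measure $m$ (Section 4). It replaces all the machinery just listed.

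The idea is that the return map sends an arc of invariant mass $\varepsilon$ to an arc of mass $\varepsilon$, so on average it cannot shorten such arcs. We then let $\varepsilon\to0$. Comparing the mass and the length of intervals is familiar from the dimension theory of interval maps, for example [HR], but no result of that theory is needed.

The proof uses no ergodic theorem, shadowing, invariant manifolds, linearization at the saddle, continued fractions or distortion estimates. It also uses no earlier result on Cherry flows. As a by-product, the zeros may be degenerate and arbitrary in number. The textbook facts about transversals that we need are stated in Section 3.

## 2. Proof of the Theorem from three lemmas

From now on $X$ has no closed orbits. Recall Liouville's formula
$$\log\det D\phi_t(z)=\int_0^t\operatorname{div}X(\phi_s(z))\,ds. \tag{1}$$

**Lemma 1** (Yang's area argument). *For Lebesgue almost every $z$, every accumulation point $m$ of $m_t(z)$ as $t\to+\infty$ satisfies $\int\operatorname{div}X\,dm\le0$.*

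*Proof.* Each of the positive functions $\det D\phi_n$ has integral $1$ over $\mathbb T^2$. Hence $\sum_{n\ge1}n^{-2}\det D\phi_n(z)$ is finite for almost every $z$. For such $z$ we have $\det D\phi_n(z)\le n^2$ for all large $n$. Since $\operatorname{div}X$ is bounded, (1) gives
$$\int\operatorname{div}X\,dm_t(z)\le\frac{2\log t+O(1)}{t}.$$
As $\operatorname{div}X$ is continuous, we can pass to the limit. ∎

**Lemma 2.** *Every regular measure $m$ satisfies $\int\operatorname{div}X\,dm\ge0$.*

**Lemma 3.** *There is at most one regular measure. If there is one, its support is the only quasi-minimal set.*

Lemma 2 is proved in Section 4. Lemma 3 is classical, and we include its proof in Section 5. Neither lemma asserts that a regular measure exists.

*Proof of the Theorem.* Let $z$ be as in Lemma 1, and let $m$ be an accumulation point of $m_t(z)$. Then $m$ is an invariant probability measure. Its restriction to $\mathbb T^2\setminus Z$ is zero or a positive multiple of a regular measure. By Lemmas 1 and 2,
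$$0\ \ge\ \int\operatorname{div}X\,dm\ \ge\ \int_Z\operatorname{div}X\,dm .$$
Since $\operatorname{div}X>0$ on $Z$, this forces $m(Z)=0$.

Thus every accumulation point of $m_t(z)$ is regular. The space of probability measures is compact, so accumulation points exist. By Lemma 3 there is therefore exactly one regular measure $\nu$, its support is the only quasi-minimal set, and $m_t(z)\to\nu$.

Finally, let $A$ be an invariant Borel set with $\nu(A)>0$. The normalized restriction of $\nu$ to $A$ is regular, so it equals $\nu$, and $\nu(A)=1$. Hence $\nu$ is ergodic. ∎

## 3. The return map

This section is standard. A *closed transversal* is a $C^1$ simple closed curve $\Sigma$ everywhere transverse to $X$. Let $D\subset\Sigma$ be the set of points whose forward orbit returns to $\Sigma$. For $x\in D$, let $\tau(x)$ be the first return time, and put $g(x)=\phi_{\tau(x)}(x)$. The map $g$ is injective. By the implicit function theorem, $D$ is open and $\tau$ and $g$ are $C^1$.

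We use three textbook facts.

**(A)** Every recurrent point lies on a closed transversal ([PM, Chapter 4] or [ABZ, Chapter 2]).

**(B)** A forward half-orbit contained in an open annulus cannot accumulate on its starting point, unless that point is a zero or is periodic. The same holds for backward half-orbits. This is the Jordan curve argument of the Poincaré–Bendixson theorem [PM, Chapter 1].

**(C)** Let $m$ be an invariant probability measure such that $m$-almost every orbit crosses $\Sigma$ at arbitrarily large positive and negative times. Then $m$ is the suspension of a $g$-invariant probability measure $\mu$ on $\Sigma$ [VO, §3.4]. That is, $\mu(D)=1$ and there is a constant $c>0$ such that, for all bounded Borel functions $F$,
$$\int F\,dm=c\int_D\int_0^{\tau(x)}F(\phi_t(x))\,dt\,d\mu(x). \tag{2}$$

To prove Lemmas 2 and 3, fix a regular measure $m$. By the Poincaré recurrence theorem, $m$-almost every point is recurrent in both time directions. By (A), we can fix a closed transversal $\Sigma$ through one such point.

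The curve $\Sigma$ does not separate the torus: otherwise $X$ would point into the same component all along $\Sigma$, and no orbit could return. So $\mathbb T^2\setminus\Sigma$ is an annulus. By (B), every recurrent half-orbit crosses $\Sigma$ infinitely often. Hence (C) applies to $m$, and also to any other regular measure.

**The measure $\mu$.** Let $\mu$ correspond to $m$ as in (C). Taking $F=1$ in (2) shows that $\tau\in L^1(\mu)$.

The measure $\mu$ has no atoms. Indeed, the iterates of an atom are atoms of the same mass, so they would form a finite set and give a closed orbit.

Let $E$ be the union of the closures of the components of $\Sigma\setminus\operatorname{supp}\mu$. These are countably many arcs of mass zero, so $\mu(E)=0$. If $x\notin E$, every nondegenerate arc with endpoint $x$ has positive mass.

**The coordinate on $\Sigma$.** Identify $\Sigma$ with $\mathbb R/\mathbb Z$ by a $C^1$ parametrization $\gamma$ for which $\det(X\circ\gamma,\gamma')$ is a nonzero constant. We write $|I|$ for the length of an arc $I$ in this coordinate, and $[x,y]$ for the positively oriented arc from $x$ to $y$.

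The matrix $D\phi_{\tau(x)}(x)$ sends $X(x)$ to $X(g(x))$. It sends $\gamma'(x)$ to $g'(x)\gamma'(g(x))$ plus a multiple of $X(g(x))$. Taking determinants gives $g'(x)=\det D\phi_{\tau(x)}(x)>0$. By (1) and (2), $\log g'\in L^1(\mu)$ and
$$\int\operatorname{div}X\,dm=c\int\log g'\,d\mu. \tag{3}$$

## 4. Proof of Lemma 2

**Step 1: a crude bound.** Let $L=\max\|DX\|$, so that $\|D\phi_t\|\le e^{Lt}$ for $t\ge0$ by Gronwall's inequality. Put $M(x)=Ce^{L\tau(x)}$. We claim that if the constant $C$ is large enough, then for every $x\in D$ and every arc $I\ni x$,
$$|I|<1/M(x)\quad\Longrightarrow\quad I\subset D\ \text{ and }\ |g(I)|\le M(x)\,|I|. \tag{4}$$

Choose $a>0$ such that $(y,s)\mapsto\phi_s(y)$ embeds $\Sigma\times[-a,a]$ onto a collar $N$ of $\Sigma$. Let $\pi:N\to\Sigma$ be the projection along orbits, which is $C^1$. Put $T=\tau(x)$, and note that $T>a$.

The curve $\phi_T(I)$ meets $\Sigma$ at $g(x)$, and its Euclidean length is at most
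$$\|\gamma'\|_\infty\, e^{LT}|I|<\|\gamma'\|_\infty/C.$$
So it lies in $N$ if $C$ is large. For $y\in I$ we then have $\pi(\phi_T(y))=\phi_{t(y)}(y)$, where $t(y)>0$ is continuous and $t(x)=T$.

By transversality, the number of times the orbit of $y$ crosses $\Sigma$ during $(0,t(y)]$ is locally constant in $y$. It equals $1$ at $y=x$, hence on all of $I$. So $I\subset D$ and $g=\pi\circ\phi_T$ on $I$. This gives (4), provided also that $C\ge\|D\pi\|_\infty\|\gamma'\|_\infty$.

**Step 2: arcs of equal mass.** For $0<\varepsilon<1$ define
$$r_\varepsilon(x)=\min\{r\in[0,1]:\ \mu[x,x+r]\ge\varepsilon\},\qquad I_\varepsilon(x)=[x,x+r_\varepsilon(x)].$$
Since $\mu$ has no atoms, $\mu[x,x+r]$ is uniformly continuous in $(x,r)$. So $r_\varepsilon$ is a Borel function, smaller than $1$ and bounded away from $0$. Thus $\log r_\varepsilon$ is bounded for each fixed $\varepsilon$. By the invariance of $\mu$, the function
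$$u_\varepsilon=\log r_\varepsilon\circ g-\log r_\varepsilon$$
satisfies
$$\int u_\varepsilon\,d\mu=0. \tag{5}$$

If $I_\varepsilon(x)\subset D$, then $g(I_\varepsilon(x))$ is an arc of mass $\varepsilon$ that starts at $g(x)$. Its length is therefore at least $r_\varepsilon(g(x))$, so
$$u_\varepsilon(x)\le\log\frac{|g(I_\varepsilon(x))|}{|I_\varepsilon(x)|}. \tag{6}$$

We draw two consequences.

(i) *For all $x\in D$ and all $\varepsilon$, we have $u_\varepsilon(x)\le\log M(x)$.* If $r_\varepsilon(x)<1/M(x)$, this follows from (4) and (6). If $r_\varepsilon(x)\ge1/M(x)$, it follows from $r_\varepsilon(g(x))\le1$.

(ii) *For all $x\in D\setminus E$, we have $\limsup_{\varepsilon\to0}u_\varepsilon(x)\le\log g'(x)$.* Indeed, $r_\varepsilon(x)\to0$ because $x\notin E$. Since $D$ is open, (6) applies for small $\varepsilon$, and its right side tends to $\log g'(x)$.

By (i), Fatou's lemma applies to the nonnegative functions $\log M-u_{1/n}$. Using (ii) and then (5), we get
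$$\int(\log M-\log g')\,d\mu\ \le\ \liminf_{n\to\infty}\int(\log M-u_{1/n})\,d\mu\ =\ \int\log M\,d\mu .$$
The function $\log M=\log C+L\tau$ is integrable, so $\int\log g'\,d\mu\ge0$. By (3), this proves Lemma 2. ∎

## 5. Proof of Lemma 3

This is Poincaré's semiconjugacy argument. The orbit segments from $x$ to $g(x)$, for $x\in D$, are disjoint arcs crossing the annulus obtained by cutting $\mathbb T^2$ along $\Sigma$. Hence $g$ preserves cyclic order. By invariance of $\mu$,
$$\mu[g(x),g(y)]=\mu[x,y]\qquad(x,y\in D).$$
So the continuous map $h:\Sigma\to\mathbb R/\mathbb Z$ given by $h(x)=\mu[0,x]\bmod1$ satisfies
$$h\circ g=h+\rho\quad\text{on }D$$
for some constant $\rho$. The set $h(E)$ is countable, and $h^{-1}(h(x))=\{x\}$ for every $x\notin E$.

If $q\rho=0 \bmod 1$ for some integer $q\ge1$, then $g^q(x)=x$ for $\mu$-almost every $x$, which gives a closed orbit. So $\rho$ is irrational.

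**Uniqueness.** Let $m'$ be a regular measure, and let $\mu'$ correspond to it as in (C). Then $h_*\mu'$ is invariant under an irrational rotation, so it is Lebesgue measure. In particular $\mu'(E)=0$. For every arc $I$ we have $I\subset h^{-1}(h(I))\subset I\cup E$, and hence
$$\mu'(I)=\operatorname{Leb}(h(I))=\mu(I).$$
Thus $\mu'=\mu$. The constant in (2) is $1/\int\tau\,d\mu$, so $m'=m$.

**Support.** Recurrent points exist, as we saw in Section 3. Let $Q$ be the closure of any recurrent orbit. We treat forward recurrence; for backward recurrence, replace $g$ by $g^{-1}$. The orbit meets $\Sigma$ at a point $x$ whose iterates $g^n(x)$, $n\ge1$, are all defined and accumulate on $x$.

Since $h(g^n(x))=h(x)+n\rho\ne h(x)$, the map $h$ is not constant near $x$. So $x\in\operatorname{supp}\mu$, and $x\in\operatorname{supp}m$ by (2). As $\operatorname{supp}m$ is closed and invariant, $Q\subset\operatorname{supp}m$.

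Conversely, the compact set $h(Q\cap\Sigma)$ contains the dense sequence $h(x)+n\rho$, so it is the whole circle. Hence $Q\supset\Sigma\setminus E$. Since $Q$ is invariant, (2) gives $m(Q)=1$. Therefore $Q=\operatorname{supp}m$. ∎

This completes the proof of the Theorem.

## 6. Remarks

1. Applying Lemma 2 to both $X$ and $-X$ recovers Yang's identity $\int\operatorname{div}X\,d\nu=0$. His underlying lemma on Lyapunov exponents holds in every dimension, whereas our proof uses that the transversal is one-dimensional.

2. The hypothesis $\operatorname{div}X>0$ on $Z$ cannot be weakened to $\operatorname{div}X\ge0$. For a $C^\infty$ Cherry flow with $\lambda_1=-\lambda_2$ and no homoclinic orbit, the physical measure is the Dirac mass at the saddle [SV, Theorem 1.1].

## References

Section and theorem numbers in [SV] and [Y] refer to the arXiv versions.

[ABZ] S. Kh. Aranson, G. R. Belitsky, E. V. Zhuzhoma, *Introduction to the Qualitative Theory of Dynamical Systems on Surfaces*, American Mathematical Society, 1996.

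[GJSTV] J. Graczyk, L. B. Jonker, G. Świątek, F. M. Tangerman, J. J. P. Veerman, Differentiable circle maps with a flat interval, *Comm. Math. Phys.* 173 (1995).

[HR] F. Hofbauer, P. Raith, The Hausdorff dimension of an ergodic invariant measure for a piecewise monotonic map of the interval, *Canad. Math. Bull.* 35 (1992).

[PM] J. Palis, W. de Melo, *Geometric Theory of Dynamical Systems: An Introduction*, Springer, 1982.

[P1] L. Palmisano, On physical measures for Cherry flows, *Fund. Math.* 232 (2016); arXiv:1410.6269.

[P2] L. Palmisano, Unbounded regime for circle maps with a flat interval, *Discrete Contin. Dyn. Syst.* 35 (2015); arXiv:1403.7794.

[SV] R. Saghin, E. Vargas, Invariant measures for Cherry flows, *Comm. Math. Phys.* 317 (2013); arXiv:1110.1117.

[VO] M. Viana, K. Oliveira, *Foundations of Ergodic Theory*, Cambridge University Press, 2016.

[Y] J. Yang, Cherry flow: physical measures and perturbation theory, *Ergodic Theory Dynam. Systems* 37 (2017); arXiv:1502.06179.
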